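\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\title[Entanglement without phase tuning in cavity QED]{Entanglement without phase tuning in the two-atom Tavis-Cummings model: optimal times for thermal fields and unknown couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two atoms that cross a cavity adiabatically can leave it maximally entangled, if a phase that depends on the couplings and on the photon number is tuned with Stark pulses. We prove that other Stark pulses make this tuning unnecessary. One pair of chirps produces the same entangling gate for all fields with at most $N$ photons and all couplings, equal or not, in a prescribed range. The error decreases exponentially with the interaction time. For a thermal field with $\bar n\geq1$ photons on average and a small infidelity $\epsilon$, the shortest possible interaction time is of order $\sqrt{\bar n}\ln^{3/2}(1/\epsilon)/g$ if the couplings, of size $g$, are unknown. It is of order $\sqrt{\bar n}\ln^{1/2}(1/\epsilon)/g$ if they are known.
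\end{abstract}
\maketitle

%==============
\section{Introduction} \label{sec:1}
A cavity mode can entangle atoms that never interact directly \cite{Raimond2001}. The rate at which an atom exchanges energy with the mode depends, however, on its position and on the number of photons present. Any uncertainty in either quantity tends to spoil the final state. Adiabatic passage is a standard remedy for uncertain couplings when the cavity starts empty \cite{Marr2003,Amniat2005}.

Lazarou and Garraway analysed the adiabatic passage of two atoms that cross a Gaussian mode one after the other \cite{LGa,LGb}. In \cite{LG} they showed that well placed Stark chirps preserve the simple form of the propagator and shift its dynamical phase. Tuning that phase gives a maximally entangled state, with a simulated fidelity of up to $97\%$ when losses are included. The scheme needs equal couplings of known size and a known photon number.

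Other work relaxes some of these requirements. The dispersive collision of Zheng and Guo \cite{ZhengGuo,Osnaghi2001} is insensitive to thermal photons to leading order in the ratio of coupling to detuning. Classical driving fields also suppress the thermal dependence \cite{SM,Zheng2002}. Kendall \textit{et al} \cite{Kendall} recently analysed dispersive and driven gates in a thermal cavity. Their thermal errors fall as powers of the detuning, and their gates are calibrated to the couplings. Without a drive, Deliyannis and Marvian \cite{DMa,DMb} characterised the operations available for equal, known couplings, and gave exact two-qubit sequences for an empty cavity. To our knowledge, the time needed to entangle two atoms by Stark control in an uncertain field has not been determined, for either known or unknown couplings.

Here we determine this time up to constant factors, for the Hamiltonian and the Gaussian couplings of \cite{LG}. We obtain the entangling gate of that paper for all photon numbers up to a cut-off at once, and for unequal, unknown couplings. We then prove that no choice of chirps has a better scaling with the photon number or with the error. The construction uses the Stark echo \cite{Morigi,Meunier}, ensemble control \cite{LiKhaneja} and quantum signal processing \cite{LYC,Haah,Chao}, which has already been applied to a single Jaynes-Cummings atom \cite{Majumdar}. All results are analytical.

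\Sref{sec:2} defines the model, states the results and treats a simple adiabatic case. The general chirps are constructed in \sref{sec:3}, and the lower bounds are proved in \sref{sec:4}. Losses and experimental requirements are the subject of \sref{sec:5}, and \sref{sec:6} concludes.

%==============
\section{Stark-controlled Tavis-Cummings model} \label{sec:2}
Two two-level atoms cross a single mode along classical trajectories. In the rotating wave approximation, with $\hbar=1$,
\begin{equation} \label{eq:H}
H(t)=\sum_{j=1,2}\left[\frac{\Delta_j(t)}{2}Z_j+\eta_j(t)J_j\right],\qquad
J_j=a\sigma^j_++a^\dagger\sigma^j_-,
\end{equation}
where $X_j,Y_j,Z_j$ denote the Pauli matrices of atom $j$, with $Z|e\rangle=|e\rangle$. As in \cite{LG}, the couplings are
\begin{equation} \label{eq:eta}
\eta_j=g_j\xi_j,\qquad \xi_1=\rme^{-(\tau+\delta)^2},\qquad \xi_2=\rme^{-(\tau-\delta)^2},\qquad \tau=\frac{t}{2\sigma}.
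\end{equation}
Here $\sigma$ is the interaction time and $\delta\geq0$ is the dimensionless delay. The peak couplings depend on where the atoms cross the standing wave, and we assume that
\begin{equation} \label{eq:range}
g_-\leq g_1,g_2\leq g_+=\kappa g_-,\qquad g_->0,\quad \kappa>1.
\end{equation}
The only controls are the two detunings $\Delta_j(t)$. No limit is placed on their size or rate of change.

The total number of excitations $M$ is conserved. We write $|n;eg\rangle$ for $n$ photons, atom 1 excited and atom 2 in its ground state. A sector with $M\geq2$ has the basis $|M-2;ee\rangle$, $|M-1;eg\rangle$, $|M-1;ge\rangle$, $|M;gg\rangle$. Dropping the photon number turns it into a pair of qubits, and within such a sector $X_j,Y_j,Z_j$ will refer to these qubits. The sectors $M=1$ and $M=0$ have dimensions three and one.

\subsection{Field-independent propagator} \label{sec:2_1}
Our target is the gate $G_\vartheta=\exp[\vartheta(\sigma^1_-\sigma^2_+-\sigma^1_+\sigma^2_-)]$. It leaves $|ee\rangle$, $|gg\rangle$ and the field unchanged, and maps
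\begin{equation} \label{eq:G}
\eqalign{|n;eg\rangle\rightarrow\cos\vartheta\,|n;eg\rangle+\sin\vartheta\,|n;ge\rangle,\cr
|n;ge\rangle\rightarrow\cos\vartheta\,|n;ge\rangle-\sin\vartheta\,|n;eg\rangle.}
\end{equation}
The gate $G_{\pi/2}$ is the propagator of \cite{LG} with the dynamical phase $\tilde\phi_n$ set to zero for every $n$.

Let $U$ be the propagator of \eref{eq:H} for the whole passage, and let $\Pi_N$ project on photon numbers $n\leq N$. We require, in operator norm,
\begin{equation} \label{eq:goal}
\|(U-G_\vartheta)\Pi_N\|\leq\epsilon.
\end{equation}
Throughout, $0<\epsilon\leq1/2$ and $\ell=\ln(1/\epsilon)$. The following two results hold for every $\vartheta$ and every $N\geq0$.

\medskip\noindent\textit{Result I (unknown couplings).} There is a constant $C_\kappa$, depending only on $\kappa$, such that if
\begin{equation} \label{eq:I}
g_-\sigma\,\mathrm{erfc}\,\delta\geq C_\kappa\sqrt{N+2}\;\ell,
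\end{equation}
then one pair of smooth chirps of finite duration satisfies \eref{eq:goal} for all $g_1,g_2$ in the range \eref{eq:range}.

\medskip\noindent\textit{Result II (known couplings).} There is an absolute constant $C$ such that if
\begin{equation} \label{eq:II}
g_-\sigma\,\mathrm{erfc}\,\delta\geq C\sqrt{N+2},
\end{equation}
then for given $g_1,g_2\geq g_-$ and any $\epsilon$, however small, some pair of smooth chirps of finite duration satisfies \eref{eq:goal}.

\subsection{Maximally entangled atoms in a thermal cavity} \label{sec:2_2}
Acting on the product state $\frac12(|g\rangle+|e\rangle)(|g\rangle+|e\rangle)$, the gate $G_{\pi/2}$ gives the maximally entangled state considered in \cite{LG},
\begin{equation} \label{eq:bell}
|\psi_{\rm en}\rangle=\frac12\left(|gg\rangle+|ge\rangle-|eg\rangle+|ee\rangle\right).
\end{equation}
Now let the field be thermal, with photon distribution $p_n=\bar n^n/(1+\bar n)^{n+1}$. Let $F$ be the largest overlap $\langle\psi|\rho|\psi\rangle$ of the final atomic state $\rho$ with a maximally entangled state $|\psi\rangle$.

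Define $\sigma_{\rm k}$ as the infimum of the times $\sigma$ for which some integrable chirps and some initial product state of the atoms give $F\geq1-\epsilon$, for given couplings in the range \eref{eq:range}. Define $\sigma_{\rm u}$ in the same way, but require the same chirps and initial state to work throughout that range. Our main result is the following.

\medskip\noindent\textit{Result III (optimal times).} For all $\bar n\geq1$ and all $\epsilon\leq\epsilon_0(\kappa)$,
\begin{equation} \label{eq:III}
g_-\sigma_{\rm u}\asymp\sqrt{\bar n}\;\ell^{3/2},\qquad
g_-\sigma_{\rm k}\asymp\sqrt{\bar n}\;\ell^{1/2}.
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides lies between positive constants that depend only on $\kappa$ and $\delta$.

\medskip
The upper bounds follow from results I and II. Take $N=\lceil(1+\bar n)\ln(2/\epsilon)\rceil$, which is $O(\bar n\ell)$. The probability of more than $N$ photons is at most $\rme^{-N/(1+\bar n)}\leq\epsilon/2$. For each $n\leq N$, \eref{eq:goal} gives the state \eref{eq:bell} with infidelity at most $\epsilon^2\leq\epsilon/2$. The lower bounds are derived in \sref{sec:4}.

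\subsection{Adiabatic echo for symmetric couplings} \label{sec:2_3}
For $g_1=g_2=g_0$, a much simpler scheme already removes the dynamical phase, although with a weaker error bound. It combines the Stark echo \cite{Morigi,Meunier} with the known idea of cancelling phases between two adiabatic passages \cite{Beterov}. For $\tau>0$ and any $\Delta_0>0$, set
\begin{equation} \label{eq:echochirp}
\eqalign{\Delta_1(\tau)=-\Delta_2(-\tau)=\Delta_0,\cr
\Delta_2(\tau)=-\Delta_1(-\tau)=\Delta_0(2-\rme^{-\tau^2}).}
\end{equation}
Apply the sudden phase shift
\begin{equation} \label{eq:P}
P=Z_1Z_2=\rme^{\rmi\pi Z_1/2}\rme^{-\rmi\pi Z_2/2}
\end{equation}
once before the atoms enter and once at $\tau=0$. We take the evolution from $-\tau_f$ to $\tau_f$ and let $\tau_f\rightarrow\infty$. Then, for each $N$,
\begin{equation} \label{eq:echo}
\|(U-G_{\pi/2})\Pi_N\|=O(1/\sigma),
\end{equation}
uniformly for $g_0>0$, $\Delta_0>0$ and $\delta\geq0$ in compact sets.

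To derive this, let $S$ exchange the atoms and let $W$ be the propagator from $0$ to $\tau_f$. Since $H(-t)=-SPH(t)PS$, the propagator from $-\tau_f$ to $0$ is $SPW^\dagger PS$. Including the two phase shifts gives $U=WSW^\dagger S$. This is the identity for $M=0$. In a sector $M\geq1$ we have $S=1-2|s\rangle\langle s|$, where $|s\rangle$ is the atomic singlet with $M-1$ photons. Therefore
\begin{equation} \label{eq:house}
U=(1-2W|s\rangle\langle s|W^\dagger)S,\qquad G_{\pi/2}=(1-2|eg\rangle\langle eg|)S.
\end{equation}
The error is exactly $2(1-|\langle eg|W|s\rangle|^2)^{1/2}$, which does not involve the phase of $W|s\rangle$.

It remains to show that a non-degenerate level connects $|s\rangle$ to $|eg\rangle$. Put $\Delta_\pm=(\Delta_1\pm\Delta_2)/2$ and $h=\eta_1^2-\eta_2^2$. For $M\geq2$ the $4\times4$ Hamiltonian is traceless, and expanding its determinant gives
\begin{equation} \label{eq:det}
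\det H=(\Delta_+\Delta_-+Mh)\,(\Delta_+\Delta_-+(M-1)h).
\end{equation}
Both factors are negative for $\tau>0$, so two eigenvalues are negative and two are positive. The lowest is simple, by the Perron-Frobenius theorem applied to $PHP$. The second lowest is therefore simple too. At $\tau=0^+$ the singlet has energy zero, while the triplet block is traceless with determinant $-2\Delta_0\eta_1^2<0$. The singlet is thus the second lowest level and is simple. At $\tau=\infty$ the energies are $(-3,-1,1,3)\Delta_0/2$, and the second belongs to $|eg\rangle$.

For $M=1$, the matrix is tridiagonal in the order $eg,gg,ge$ with non-zero couplings, so its spectrum is simple. Its middle level is $|s\rangle$ at $\tau=0^+$ and $|eg\rangle$ at $\tau=\infty$, where it is also simple.

By continuity the gap has a positive minimum on $0\leq\tau\leq\infty$, uniformly on compact parameter sets. The adiabatic theorem \cite{JRS} bounds the transition amplitude by $1/\sigma$ times a combination of $\sup\|H'\|$, $\int\|H'\|^2\rmd\tau$ and $\int\|H''\|\rmd\tau$, with coefficients depending only on that gap. Here primes are derivatives in $\tau>0$. All three quantities are finite, and \eref{eq:echo} follows.

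%==============
\section{Frequency chirps for unequal couplings} \label{sec:3}
We now prove results I and II. Only the sectors $M\leq M_*=N+2$ are involved, and all norms in this section refer to them.

\subsection{Pulse sequences} \label{sec:3_1}
By a \textit{sequence} we mean a finite product of kicks $\exp(\rmi\phi Z_j)$ and resonant pulses $\exp(-\rmi sg_jJ_j)$, with real $\phi$ and $s$. Its \textit{cost} is the sum of the $|s|$. Reversing the order and all signs gives the exact inverse, whatever the values of $g_1,g_2$. Any sequence whose cost is less than
\begin{equation} \label{eq:overlap}
\int_{-\infty}^\infty\min(\xi_1,\xi_2)\,\rmd t=2\sqrt\pi\,\sigma\,\mathrm{erfc}\,\delta
\end{equation}
can be reproduced to any accuracy by smooth chirps of finite duration, uniformly over the range \eref{eq:range}.

To see this, put $\varphi_j(t)=\int_{-\infty}^t\Delta_j\,\rmd t'$ and $u_j=\rme^{\rmi\varphi_j}$. Then $U$ equals the propagator $U[u]$ of
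\begin{equation}
H[u]=\sum_j\eta_j\left(u_ja\sigma^j_++u_j^*a^\dagger\sigma^j_-\right),
\end{equation}
followed by the kicks $\exp[-\rmi\varphi_j(\infty)Z_j/2]$. Give the pulses of the sequence consecutive time windows, with $\int\xi_j\,\rmd t=|s|$ over each. A window uses at most $|s|$ of the integral \eref{eq:overlap}, so they all fit. After its kicks are commuted to the end, the sequence is $U[v]$ followed by one kick on each atom. Here $v_j$ is a constant phase factor in each window of atom $j$ and is zero elsewhere.

Choose $\varphi_j$ so that $u_j=v_j$ in the windows of atom $j$, and $\varphi_j=\Omega t$ in the rest of $[-t_0,t_0]$. For $t<-t_0$ let it vanish, and for $t>t_0$ give it the value required by the last kick. Smooth the jumps over short intervals. The operator $\mathcal K(t)=\int_{-\infty}^t(H[u]-H[v])\,\rmd t'$ becomes uniformly small when $t_0$ and $\Omega$ are large and these intervals are short. Integration by parts in the equation for $U[v]^\dagger U[u]$ gives the standard bound \cite{Burgarth}
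\begin{equation}
\|U[u]-U[v]\|\leq\sup_t\|\mathcal K(t)\|\left[1+\int\left(\|H[u]\|+\|H[v]\|\right)\rmd t\right].
\end{equation}
The bracket does not depend on the chirps, so the error can be made as small as desired. It is therefore enough to find sequences for $G_\vartheta$ of cost $O(\sqrt{M_*}\,\ell/g_-)$ for result I and $O(\sqrt{M_*}/g_-)$ for result II.

\subsection{Composite pulses} \label{sec:3_2}
A composite pulse with $L$ steps is a $2\times2$ matrix
\begin{equation} \label{eq:word}
w(\theta)=\rme^{\rmi\phi_0Z}\rme^{-\rmi\theta X}\rme^{\rmi\phi_1Z}\cdots\rme^{-\rmi\theta X}\rme^{\rmi\phi_LZ},
\end{equation}
with phases independent of $\theta$. We need three facts of a type familiar from quantum signal processing \cite{LYC,Haah,Chao,GSLW}, and include their derivations.

\medskip\noindent(a) \textit{Let $z=\rme^{-\rmi\theta}$ and $A(z)=\sum_{|k|\leq K}c_kz^{2k}$, with real $c_k$ and $|A|\leq1$ on the unit circle. Then some composite pulse with $L=2K$ steps has, in the eigenbasis of $X$, the form}
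\begin{equation} \label{eq:AB}
w=\left(\begin{array}{cc}A(z)&\rmi B(z)\\ \rmi B(1/z)&A(1/z)\end{array}\right).
\end{equation}

By the Fej\'er-Riesz theorem, $1-|A|^2=|b(z^2)|^2$ on the circle for a real polynomial $b$ of degree at most $2K$. Put $B=z^{-2K}b(z^2)$, and let $A_k,B_k$ be the coefficients of $z^k$. For $L\geq1$, the coefficient of $z^{2L}$ in $\det w=1$ shows that $(A_L,B_L)$ is orthogonal to $(A_{-L},B_{-L})$. Multiplying $w$ on the right by $\rme^{-\rmi\phi Z}$ rotates the real vector $(A,B)$, so we can arrange that $B_L=A_{-L}=0$. Multiplying next by $\rme^{\rmi\theta X}$ replaces $(A,B)$ by $(A/z,zB)$ and lowers the degree by one. After $L$ such steps a matrix $\rme^{\rmi\phi_0Z}$ remains, which proves (a).

For any real $f$, both \eref{eq:AB} and $\rme^{-\rmi fX}$ belong to SU(2), so
\begin{equation} \label{eq:dist}
\|w-\rme^{-\rmi fX}\|^2=2-2\,\mathrm{Re}(A\rme^{\rmi f})\leq2|A-\rme^{-\rmi f}|.
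\end{equation}

\medskip\noindent(b) \textit{Let $f(\theta)$ be real, odd and $\pi$-periodic, with at most three break points per period. Between them let it be linear, with slope at most one in modulus. For $0<d\leq1$, a composite pulse with $O(\ell/d)$ steps is within $\epsilon$ of $\rme^{-\rmi f(\theta)X}$ at every $\theta$ that lies at least $d$ from the break points.}

Put $\zeta=\epsilon^2/12$ and $\Lambda=\ln(1/\zeta)$. For each interval $I$ between break points, extend $f|_I$ to a linear function $f_I$ on the real line. Let $m_I$ be the indicator function of $I$ convolved with a normalised Gaussian of variance $\varsigma^2=d^2/(2\Lambda)$. Since $\sum_Im_I=1$, the function
\begin{equation}
\tilde A(\theta)=\sum_Im_I(\theta)\rme^{-\rmi f_I(\theta)}
\end{equation}
has modulus at most one. At the points in question it differs from $\rme^{-\rmi f}$ by at most $2\exp(-d^2/2\varsigma^2)=2\zeta$. It is $\pi$-periodic and obeys $\tilde A(-\theta)=\tilde A(\theta)^*$, so its Fourier coefficients $c_k$ are real.

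For $k\neq0$, each of the at most three intervals of one period contributes to $\pi c_k$ the Fourier transform of $m_I$ at a frequency of modulus at least $|k|$. Hence $|c_k|\leq(2/|k|)\exp(-\varsigma^2k^2/2)$. For $K=\lceil2\Lambda/d\rceil$,
\begin{equation}
\sum_{|k|>K}|c_k|\leq\frac{4}{\varsigma^2K^2}\,\rme^{-\varsigma^2K^2/2}\leq2\zeta.
\end{equation}
Truncate the series at $K$ and divide by $1+2\zeta$. The result is admissible in (a) and is within $6\zeta$ of $\rme^{-\rmi f}$ at the points in question. Then \eref{eq:dist} proves (b).

\medskip\noindent(c) \textit{Let $0<\mu\leq\nu$ and let $\chi$ be real. There is a composite pulse, with steps $\rme^{-\rmi s\lambda X}$ of length $s=1/\nu$, which is within $\epsilon$ of}
\begin{equation} \label{eq:threshold}
1\quad\mbox{for}\quad0\leq\lambda\leq\mu/2,\qquad
\rme^{-\rmi\chi X}\quad\mbox{for}\quad\mu\leq\lambda\leq\nu.
\end{equation}
\textit{It has $O(\ell\nu/\mu)$ steps, of total length $O(\ell/\mu)$.}

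This is (b) with $\theta=\lambda/\nu$ and $d=\mu/(4\nu)$. We take $f=0$ for $|\theta|<3d$ and $f=\chi\,\mathrm{sgn}\,\theta$ for $3d<|\theta|<\pi/2$. Conjugation by a kick changes the axis in \eref{eq:threshold} from $X$ to $Y$.

\subsection{Assembly of the gate} \label{sec:3_3}
The states of atom $j$ and the field split into the ground state $|0;g\rangle$ and the doublets $\{|m-1;e\rangle,|m;g\rangle\}$, $m\geq1$. For $u\in\mathrm{SU}(2)$, let $R_j(u)$ act as $u$ on every doublet and leave $|0;g\rangle$ unchanged. In a sector $M\geq2$ it is simply the rotation $u$ of qubit $j$. Uniform inversion of the doublets is known from trapped ions \cite{Um}. Also let $V$ be any unitary that conserves $M$ and satisfies
\begin{equation} \label{eq:V}
VZ_1V^\dagger=Z_1Z_2\qquad\mbox{for}\quad2\leq M\leq M_*.
\end{equation}
Its action for $M\leq1$ is arbitrary. One solution of \eref{eq:V} is
\begin{equation} \label{eq:Vex}
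V=R_1(\rme^{\rmi\pi Y/4})\,\rme^{-\rmi\pi Y_1Z_2/4}.
\end{equation}
We show that $G_\vartheta$ is a product of a bounded number of kicks, rotations $R_j$ and factors $V^{\pm1}$.

The operator $R_j(\rme^{\rmi\phi Z})\rme^{-\rmi\phi Z_j}$ multiplies $|0;g\rangle$ by $\rme^{\rmi\phi}$ and leaves the doublets unchanged. Consequently
\begin{equation}
D(\phi)=R_2(\rme^{\rmi\phi Z})\,\rme^{-\rmi\phi Z_2}\,R_1(\rme^{-\rmi\phi Z})\,\rme^{\rmi\phi Z_1}
\end{equation}
multiplies $|0;eg\rangle$ by $\rme^{\rmi\phi}$ and $|0;ge\rangle$ by $\rme^{-\rmi\phi}$, and fixes all other bare states.

In the sector $M=1$, every element of SU(3) has the form $R_1(u)R_2(u')R_1(u'')$. Indeed, a rotation $R_1$ followed by a rotation $R_2$ brings any unit vector to $|0;ge\rangle$, and an element that fixes $|0;ge\rangle$ is a rotation $R_1$. By conjugating $D(\phi)$ we thus obtain every unitary that has eigenvalues $\rme^{\pm\rmi\phi},1$ for $M=1$ and is the identity in all other sectors.

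The rotation $R_1(\rme^{\rmi\phi Z})$ has these eigenvalues for $M=1$, so its action there can be cancelled. What remains equals $\rme^{\rmi\phi Z_1}$ for $M\geq2$ and the identity for $M\leq1$. Conjugating it by $V$ gives $\rme^{\rmi\phi Z_1Z_2}$ for $M\geq2$, and still the identity for $M\leq1$. Further conjugation by rotations $R_j$ gives each factor of
\begin{equation}
G_\vartheta=\rme^{\rmi\vartheta X_1Y_2/2}\,\rme^{-\rmi\vartheta Y_1X_2/2}\qquad(M\geq2).
\end{equation}
Finally, $G_\vartheta$ has eigenvalues $\rme^{\pm\rmi\vartheta},1$ for $M=1$, so one more conjugate of $D(\vartheta)$ completes the gate. Errors in a product of unitaries at most add. It therefore suffices to construct $R_j$ and $V$ with error $O(\epsilon)$.

\subsection{Unknown couplings} \label{sec:3_4}
On the $m$th doublet $g_jJ_j=g_j\sqrt m\,X$. Use (c) with $\mu=g_-$ and $\nu=g_+\sqrt{M_*}$. The state $|0;g\rangle$ is multiplied by a diagonal entry of $w(0)$, which is within $\epsilon$ of one. Three such pulses, about the axes $X,Y,X$, give any $R_j(u)$ with error $O(\epsilon)$ at cost $O(\ell/g_-)$.

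We build $V$ first with a fixed error, and then refine it. In a sector $M\geq2$,
\begin{equation} \label{eq:J}
J_1=\frac12(\sqrt M+\sqrt{M-1})X_1-\frac12(\sqrt M-\sqrt{M-1})X_1Z_2.
\end{equation}
The two terms commute, and only the second changes sign when qubit 2 is flipped. Hence
\begin{equation} \label{eq:step}
\rme^{\rmi sg_1J_1}R_2(\rmi X)^\dagger\rme^{-\rmi sg_1J_1}R_2(\rmi X)=\rme^{-\rmi s\lambda X_1Z_2},
\end{equation}
where $\lambda=g_1(\sqrt M-\sqrt{M-1})$. This rate lies between $\lambda_-=g_-/(2\sqrt{M_*})$ and $\lambda_+=g_+$. Physically, atom 2 adds or removes one photon and atom 1 responds to the change, an idea used for hot ions in \cite{SJM}. The operators
\begin{equation}
\mathsf X=X_1Z_2,\qquad\mathsf Y=Y_1Z_2,\qquad\mathsf Z=Z_1
\end{equation}
obey the Pauli algebra. As for robust Ising gates \cite{Jones}, we can therefore use \eref{eq:step} as the step of a composite pulse.

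A single pulse of type (c) would need $O(\lambda_+/\lambda_-)$ steps. The accuracy then required of the rotations $R_2$ would add a factor $\ln M_*$ to the cost. We avoid this by working on two scales. Put $\lambda_0=\sqrt{\lambda_-\lambda_+}$ and
\begin{equation}
u_x=\rme^{-\rmi\pi\mathsf X/4},\qquad u_z=\rme^{\rmi\pi\mathsf Z/4},\qquad u_y=u_xu_zu_x^\dagger=\rme^{-\rmi\pi\mathsf Y/4}.
\end{equation}
Fact (c) provides three pulses which satisfy, each with error at most $1/20$,
\begin{equation}
\eqalign{w_1\simeq u_x\quad\mbox{on }[\lambda_-,\lambda_0],\cr
w_2\simeq u_x\quad\mbox{on }[\lambda_0/2,\lambda_+],\cr
w_3\simeq1\quad\mbox{on }[0,\lambda_0/2],\qquad w_3\simeq u_y\quad\mbox{on }[\lambda_0,\lambda_+].}
\end{equation}
Then, throughout $[\lambda_-,\lambda_+]$,
\begin{equation} \label{eq:glue}
\|w_3w_1w_2^\dagger w_3^\dagger w_2u_zw_1^\dagger-u_y\|\leq\frac15.
\end{equation}
There are three cases. For $\lambda\leq\lambda_0/2$, replace $w_3$ by $1$ and $w_1$ by $u_x$, so that $w_2$ cancels. For $\lambda_0/2\leq\lambda\leq\lambda_0$, replace $w_1$ and $w_2$ by $u_x$, so that $w_3$ cancels. For $\lambda\geq\lambda_0$, replace $w_2$ by $u_x$ and $w_3$ by $u_y$; then $u_x^\dagger u_y^\dagger u_xu_z=1$ and $w_1$ cancels. In each case four factors are replaced and the product becomes $u_y$.

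The product in \eref{eq:glue} has $L_0=O(\kappa^{1/2}M_*^{1/4})$ steps, of total length $O(1/\lambda_-)$. Append the rotation $R_1$ of \eref{eq:Vex}, and realise each of the $2L_0+1$ rotations with error at most $1/[5(2L_0+1)]$. The resulting sequence $V_0$ is within $2/5$ of \eref{eq:Vex}, so
\begin{equation} \label{eq:rough}
\|V_0^\dagger PV_0-Z_1\|\leq1\qquad\mbox{for}\quad2\leq M\leq M_*.
\end{equation}
Its cost is $O(\sqrt{M_*}+L_0\ln(2L_0))/g_-$, which is $O(\sqrt{M_*}/g_-)$ for fixed $\kappa$.

For the refinement we use the fact that $P$ is exactly a product of kicks, see \eref{eq:P}. Define
\begin{equation}
Q=V_0^\dagger PV_0Z_1.
\end{equation}
Since $\rmi Z_1$ is a kick, $\rmi Q$ is a sequence with twice the cost of $V_0$. In the sectors of \eref{eq:rough} we have $\|Q-1\|\leq1$, so $Q=\rme^{-\rmi\Theta}$ with $\Theta$ Hermitian and $\|\Theta\|\leq\pi/3$. The identity $Z_1QZ_1=Q^\dagger$ shows that $\Theta$ anticommutes with $Z_1$. It follows that
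\begin{equation} \label{eq:direct}
V_0\rme^{-\rmi\Theta/2}\,Z_1\,\rme^{\rmi\Theta/2}V_0^\dagger=V_0QZ_1V_0^\dagger=P.
\end{equation}
Thus $V_0\rme^{-\rmi\Theta/2}$ satisfies \eref{eq:V} exactly. The correcting factor is the direct rotation between two reflections \cite{DK}, and we synthesise it as a fractional power of $Q$, in the spirit of \cite{GSLW}.

The operator $\Theta$ maps each eigenspace of $Z_1$ into the other. A singular value decomposition therefore splits the sector into two planes, in each of which $Z_1=Z$ and $\Theta=\theta X$ with $0\leq\theta\leq\pi/3$. Use (b) with $f(\theta)=\theta/2$ for $|\theta|<\pi/2$ and $d=\pi/6$. A product of $O(\ell)$ factors $\rmi Q$ and kicks on atom 1 then equals $\rme^{-\rmi\Theta/2}$ within $\epsilon$, apart from an overall phase that drops out of \eref{eq:V}. The kick angles do not depend on $M$, $g_1$ or $g_2$. This gives $V$ at cost $O(\sqrt{M_*}\,\ell/g_-)$ and proves result I.

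\subsection{Known couplings} \label{sec:3_5}
If $g_j$ is known, the doublets can be rotated independently and exactly. For any $u_1,\ldots,u_{M_*}\in\mathrm{SU}(2)$, a sequence of cost $O(\sqrt{M_*}/g_j)$ acts as $u_m$ on the $m$th doublet of atom $j$ and fixes $|0;g\rangle$.

To prove this, use steps of length $s=1/(g_j\sqrt{M_*})$. The angles $\theta_m=\sqrt{m/M_*}$, $0\leq m\leq M_*$, are separated by at least $2d$, where $d=1/(4M_*)$. Given real numbers $\chi_m$ with $\chi_0=0$, let $f=\chi_m$ within distance $d$ of $\theta_m$ and $f=0$ elsewhere in $[0,\pi/2]$. Extend $f$ to be odd and $\pi$-periodic. Let $A$ be $1-\zeta$ times the Fej\'er mean of order $K$ of $\rme^{-\rmi f}$, for a small constant $\zeta$. The Fej\'er kernel is non-negative and has weight $O(1/Kd)$ outside $[-d,d]$. Hence $|A|\leq1-\zeta$, and some $K=O(M_*/\zeta)$ makes $|A-\rme^{-\rmi\chi_m}|\leq2\zeta$ at every $\theta_m$.

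In (a), choose the factor $b$ that has no zeros in the unit disc and is positive at the origin. Since $1-|A|^2$ is strictly positive, this factor depends continuously on the $\chi_m$, and so does $w(\theta)$. Append the kick $w(0)^\dagger$, so that $|0;g\rangle$ is fixed exactly. By \eref{eq:dist}, the $m$th doublet undergoes the rotation $\rme^{-\rmi\chi_mX}$ with error $O(\sqrt\zeta)$.

A fixed point argument now removes this error. Measure distances in SU(2) as on the unit 3-sphere. Fix a small closed ball $\mathcal B$, of radius $2r_0$, on which the Euler angles for the axes $X,Y,X$ are continuous. For $v=(v_m)\in\mathcal B^{M_*}$, three of the above pulses produce rotations $\Phi_m(v)$ that are continuous in $v$. If $\zeta$ is a small enough absolute constant, each $\Phi_m(v)$ lies within $r_0$ of $v_m$. Suppose that all targets $u_m$ lie within $r_0$ of the centre of $\mathcal B$. Then
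\begin{equation}
v_m\mapsto u_m\Phi_m(v)^{-1}v_m
\end{equation}
maps $\mathcal B^{M_*}$ continuously into itself. By Brouwer's theorem it has a fixed point, at which $\Phi_m(v)=u_m$ for all $m$. Every element of SU(2) is a product of $\lceil\pi/r_0\rceil$ elements of a ball of radius $r_0$, so a bounded number of these sequences reaches arbitrary targets. The total cost is $O(Ks)=O(\sqrt{M_*}/g_j)$.

In particular, all $R_j(u)$ are available exactly. Let $T$ be the sequence on atom 1 with $u_m=\rme^{-\rmi\pi mY/4}$. In a sector $M\geq2$ the doublet index of atom 1 is $M-(1+Z_2)/2$, and so
\begin{equation}
T^\dagger R_2(\rmi X)^\dagger\,T\,R_2(\rmi X)=\rme^{-\rmi\pi Y_1Z_2/4}.
\end{equation}
This gives \eref{eq:Vex}, and hence $G_\vartheta$, exactly at cost $O(\sqrt{M_*}/g_-)$. Result II follows.

%==============
\section{Entanglement speed limits} \label{sec:4}
We now allow arbitrary integrable chirps and any initial product state of the atoms. The bounds rest on the observation that a field with many photons acts almost like a classical field of random phase, which cannot entangle the atoms. Write
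\begin{equation}
\mathcal A=\int_{-\infty}^\infty(\xi_1+\xi_2)\,\rmd t=4\sqrt\pi\,\sigma.
\end{equation}
Let $\varepsilon_n$ be the value of $1-F$ when the field starts with exactly $n$ photons. Since $F$ is a convex function of the state, a thermal fidelity of at least $1-\epsilon$ implies
\begin{equation} \label{eq:avg}
\sum_np_n\varepsilon_n\leq\epsilon.
\end{equation}

Start with $n\geq2$ photons and label the state with $n+k$ photons by $|k\rangle$. The sum of $k$ and the number of excited atoms is conserved and lies in $\{0,1,2\}$, so $|k|\leq2$. On this subspace we may replace $g_ja$ by $r_ja(x)$ and $g_ja^\dagger$ by its transpose, where
\begin{equation} \label{eq:ax}
a(x)=\sum_{k=-1}^{2}\sqrt{1+kx}\,|k-1\rangle\langle k|,\qquad r_j=g_j\sqrt n,\qquad x=\frac1n.
\end{equation}
Now hold the $r_j$ fixed and treat $x$ as a complex variable. This defines a Hamiltonian $H_x$, a propagator $U_x$ and an atomic matrix $\rho(x)=\tr_c(U_x\rho_{\rm in}U_x^{-1})$. Here $\tr_c$ is the trace over the field and $\rho_{\rm in}$ is the initial state, with $k=0$. All three are analytic for $|x|<1/2$. For $|x|\leq1/2$ we have $|\sqrt{1+kx}-1|\leq2|x|$, and so with $r=\max r_j$,
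\begin{equation} \label{eq:pert}
\int\|H_x-H_0\|\,\rmd t\leq2|x|r\mathcal A.
\end{equation}
The detunings do not appear in this bound.

The state $\rho(0)$ is separable. To see this, add $|2\rangle\langle-2|$ to $a(0)$. This changes nothing on our subspace, because both atoms are excited when $k=-2$ and neither is excited when $k=2$. The modified $a(0)$ is a unitary cyclic shift. For each of its eigenvalues the Hamiltonian is a sum of two single-atom terms, so tracing over the field leaves a mixture of product states.

\subsection{Known couplings} \label{sec:4_1}
A separable state has $F\leq1/2$. For real $x$ the propagator is unitary and $\|U_x-U_0\|$ is bounded by \eref{eq:pert}. Hence
\begin{equation} \label{eq:simple}
\varepsilon_n\geq\frac12-\frac{2g_+\mathcal A}{\sqrt n}\qquad(n\geq2).
\end{equation}
This already shows that the factor $\sqrt{N+2}$ in \eref{eq:II} is necessary for $\vartheta=\pi/2$.

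It also gives $\varepsilon_n\geq1/4$ for all $n\geq n_0=\lceil64g_+^2\mathcal A^2\rceil+2$. These photon numbers have total thermal weight $(1+1/\bar n)^{-n_0}\geq\rme^{-n_0/\bar n}$. From \eref{eq:avg},
\begin{equation}
64g_+^2\mathcal A^2+3\geq\bar n(\ell-\ln4).
\end{equation}
For $\bar n\geq1$ and $\ell\geq10$ this implies $g_+^2\mathcal A^2\geq\bar n\ell/128$, which is the lower bound on $\sigma_{\rm k}$.

\subsection{Unknown couplings} \label{sec:4_2}
It is enough to consider $g_1=g_2=g$ and, by narrowing the range, $\kappa\leq2$. Put $\beta=1-1/\kappa\leq1/2$. Since $g$ is unknown, the chirps must work for many pairs $(g,n)$ with the same $r=g\sqrt n$. We extrapolate from these points to $x=0$. Extrapolation in $1/n$ is familiar from the polynomial method for quantum query bounds \cite{Zhandry}.

We use the purity criterion \cite{Horodecki} in the form
\begin{equation}
\mathcal W(x)=\frac12+\tr\rho_1(x)^2-\tr\rho(x)^2,
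\end{equation}
where $\rho_1$ is the reduced matrix of atom 1. This analytic function has three properties. First, $\mathcal W(0)\geq1/2$, because $\tr\rho^2\leq\tr\rho_1^2$ for a mixture of product states. Second,
\begin{equation} \label{eq:Wsmall}
0\leq\mathcal W(1/n)\leq4\varepsilon_n,
\end{equation}
with $\varepsilon_n$ evaluated at $g=r/\sqrt n$. Indeed, a state with $F=1-\varepsilon_n$ has $1-2\varepsilon_n\leq\tr\rho^2\leq1$. It is within trace distance $\sqrt{\varepsilon_n}$ of a maximally entangled state, so $1/2\leq\tr\rho_1^2\leq1/2+2\varepsilon_n$. Third, $H_0$ is Hermitian, so \eref{eq:pert} gives $\|U_x^{\pm1}\|\leq\exp(2|x|r\mathcal A)$. The trace norm of $\rho(x)$ is then at most $\exp(4|x|r\mathcal A)$, and
\begin{equation} \label{eq:Wbig}
|\mathcal W(x)|\leq3\exp(8|x|r\mathcal A).
\end{equation}

Take integers $N\geq32$ and $m\geq0$ with $m+1\leq\beta N$, and take
\begin{equation} \label{eq:r}
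g_-\sqrt N\leq r\leq g_-\sqrt{\kappa N}.
\end{equation}
Then $r/\sqrt n$ lies in the range \eref{eq:range} whenever $N/\kappa\leq n\leq N$. Let $q=\lfloor\beta N/(m+1)\rfloor$. This interval of photon numbers contains the $q$ disjoint progressions
\begin{equation} \label{eq:nodes}
n_i=N-l-iq,\qquad i=0,\ldots,m,
\end{equation}
labelled by $l=0,\ldots,q-1$. For any one of them, the points $y_i=N/n_i$ lie in $[1,2]$ and satisfy
\begin{equation}
|y_i-y_j|\geq\frac{q|i-j|}{N}\geq\frac{\beta|i-j|}{2(m+1)}.
\end{equation}
The residue theorem gives the interpolation formula
\begin{equation} \label{eq:hermite}
\fl \mathcal W(0)=\sum_i\mathcal W(1/n_i)\prod_{j\neq i}\frac{y_j}{y_j-y_i}
+\frac1{2\pi\rmi}\oint_{|y|=8}\frac{\mathcal W(y/N)}{y}\prod_i\frac{y_i}{y_i-y}\,\rmd y.
\end{equation}
The moduli of the coefficients in the sum add up to at most
\begin{equation}
\sum_{i=0}^m\frac{[4(m+1)/\beta]^m}{i!\,(m-i)!}=\frac{[8(m+1)/\beta]^m}{m!}\leq\left(\frac{8\rme}{\beta}\right)^m.
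\end{equation}
In the integral, each of the $m+1$ factors of the product has modulus at most $1/3$. The exponent in \eref{eq:Wbig} is $64r\mathcal A/N\leq650g_-\sigma/\sqrt N$. We arrive at
\begin{equation} \label{eq:key}
\frac12\leq4\left(\frac{8\rme}{\beta}\right)^m\max_i\varepsilon_{n_i}
+3^{-m}\exp\left(\frac{650g_-\sigma}{\sqrt N}\right).
\end{equation}

For the thermal field, assume $\ell\geq64/\beta$ and choose
\begin{equation}
N=\lfloor\bar n\ell/2\rfloor,\qquad m+1=\lfloor\beta\ell/8\rfloor.
\end{equation}
Then $N\geq\bar n\ell/4\geq32$ and $q\geq\lfloor2\bar n\rfloor\geq(1+\bar n)/2$. Also $p_n\geq\sqrt\epsilon/(1+\bar n)$ for all $n\leq N$.

Inequality \eref{eq:avg} holds for every $g$ in the range. Integrate it with the measure $\rmd g/g$, keep the terms with $N/\kappa\leq n\leq N$, and substitute $g=r/\sqrt n$ in each. The range of $g$ has measure $\ln\kappa$, while the interval \eref{eq:r} has measure $\frac12\ln\kappa$. Hence, for some $r$ in that interval,
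\begin{equation}
\sum_{N/\kappa\leq n\leq N}p_n\,\varepsilon_n\big|_{g=r/\sqrt n}\leq2\epsilon.
\end{equation}
One of the progressions \eref{eq:nodes} contributes at most $2\epsilon/q$ to this sum. On it, $\max_i\varepsilon_{n_i}\leq4\sqrt\epsilon$.

Since $\beta\ln(8\rme/\beta)<2$ for $\beta\leq1/2$, we have $(8\rme/\beta)^m\leq\epsilon^{-1/4}$. The first term on the right of \eref{eq:key} is therefore at most $16\epsilon^{1/4}<1/4$. The second must exceed $1/4$, which means that
\begin{equation} \label{eq:lower}
650\,g_-\sigma\geq\sqrt N(m\ln3-\ln4)\geq\frac{\beta}{16}\sqrt N\,\ell\geq\frac{\beta}{32}\sqrt{\bar n}\,\ell^{3/2}.
\end{equation}
This completes the proof of result III.

The same argument applies to the gate $G_{\pi/2}$. If \eref{eq:goal} holds throughout \eref{eq:range}, then the initial state of \sref{sec:2_2} has $\varepsilon_n\leq\epsilon^2$ for all $n\leq N$. For $64/\beta\leq\ell\leq N$, the same choice of $m$ in \eref{eq:key} gives $650g_-\sigma\geq\beta\sqrt N\ell/16$. In this regime \eref{eq:I} is thus optimal in $N$ and $\epsilon$ jointly.

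%==============
\section{Decay of the atoms and the field} \label{sec:5}
The results above concern a closed system. In particular, the thermal field does not exchange photons with its reservoir during the passage. For the zero-temperature master equation used in \cite{LG}, with atomic decay rate $\Gamma$ and cavity decay rate $\gamma$, the effect of losses is easily bounded.

On a state with $M\leq N+2$, the dissipative terms have trace norm at most $2[2\Gamma+\gamma(N+2)]$. The difference between the damped and undamped states is the time integral of these terms, propagated by the damped evolution, which does not increase the trace norm. If \eref{eq:goal} holds with $\vartheta=\pi/2$ and losses act for a time $t_{\rm d}$, any field with at most $N$ photons therefore gives
\begin{equation}
\langle\psi_{\rm en}|\rho|\psi_{\rm en}\rangle\geq1-\epsilon^2-[2\Gamma+\gamma(N+2)]\,t_{\rm d}.
\end{equation}

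\subsection{Experimental requirements} \label{sec:5_1}
The chirps of \sref{sec:3} address the atoms separately. They require the profiles $\xi_j(t)$, and hence the velocity and the arrival times, to be known. The Stark shifts must be large compared with $g_+\sqrt{N+2}$, and must become larger and faster as $\epsilon$ decreases. This is much more demanding than the weak pulses of \cite{LG}, and the validity of the rotating wave approximation ultimately limits the accuracy. We have not optimised $C$ and $C_\kappa$, and we do not claim a higher fidelity than \cite{LG} for the particular Rydberg atom parameters considered there.

The scheme of \sref{sec:2_3} is closer to existing experiments. It needs equal couplings, but not their value. Its only fast operation inside the cavity is at the midpoint, where the detuning is reversed and a phase shift of the kind demonstrated in \cite{Meunier} is applied.

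%==============
\section{Conclusion} \label{sec:6}
Stark chirps alone can make the entangling gate of the two-atom Tavis-Cummings model independent of the field state, up to any chosen photon number, and of both couplings within any fixed positive range. No dynamical phase has to be tuned, and the field is returned to its initial state.

The required interaction time is determined up to constants. A thermal field costs a factor $\sqrt{\bar n\ln(1/\epsilon)}$, and ignorance of the couplings costs one further factor $\ln(1/\epsilon)$. The Gaussian shape enters these results only through the overlap \eref{eq:overlap} and the area $\mathcal A$, so the same laws hold for atoms at rest in the mode. The lower bounds use the conservation of excitations and do not apply to schemes with classical driving fields. The best constants, and the optimal times under a limit on the Stark shift, remain open.

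%==============
\end{document}
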